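\documentclass[seceq]{ptptex}

\title{AdS-CFT and the range of black hole production in the Froissart regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{In a confining gravity dual, the $\ln^2 s$ growth of the cross section is attributed to black hole
production, but the largest impact parameter $b_{max}$ at which a trapped surface forms has so far only been
estimated. I prove matching upper and lower bounds on $b_{max}$ for trapped surfaces of Penrose type. In cut-off
$AdS_5$ they give $Mb_{max}=\ln (s/s_0)-\frac{5}{2}\ln\ln (s/s_0)+{\cal O}(1)$, where $M$ is the mass of the lightest
spin 2 glueball. The coefficient of $\ln^2 s$ in $\pi b_{max}^2$ is then $\pi/M^2$, twice the estimate of Kang and
Nastase and four times that of Giddings. To leading order, trapped surfaces fill the whole disk in which the
eikonal phase is large. The proof covers a class of IR geometries, and the coefficient of $\ln\ln s$ depends
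only on the UV of the metric. For Witten's model it is $8/3$.}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\maketitle

\section{Introduction}

One of the attractions of the AdS-CFT correspondence \cite{malda} is that it turns soft high energy scattering
in a strongly coupled gauge theory into a problem in classical gravity. Since the dual of QCD is not known, the
useful results are those that depend little on its details. The main example is the Froissart behaviour
$\sigma\propto\ln^2 s$. In the picture reviewed by Nastase \cite{review}, it comes from the production of black holes in
the IR of the dual, with cross section $\pi b_{max}^2(s)$, and these black holes are identified with the
fireball seen at RHIC.

The quantitative input to this picture is $b_{max}(s)$. Giddings \cite{giddings} estimated it from the linearized
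field of a static mass $\sqrt{s}$, which gives $Mb_{max}\simeq\frac{1}{2}\ln s$, with $M$ the lightest KK graviton mass.
Kang and Nastase \cite{kn,kn2} collided shockwaves, treated the trapped surface equations at $b\neq 0$ approximately,
and found $Mb_{max}\simeq \frac{1}{\sqrt{2}}\ln s$. Errasti D\'{\i}ez, Godbole and Sinha \cite{dgs} later derived the
subleading terms of the static estimate. On the other hand, Brower, Strassler and Tan \cite{bst} found that the eikonal
phase stays large out to $Mb\simeq \ln s$. From this they bounded the coefficient of $\ln^2 s$ from above, while their
lower bound was an unknown, model dependent number.

In this paper I will determine $b_{max}(s)$ for trapped surfaces of Penrose type up to an additive constant, without
approximating the trapped surface conditions. We will see that such surfaces exist out to $Mb\simeq\ln s$, so that in
classical gravity the gap between the two radii closes at leading order. I will first set up the problem and state
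the result. I will then construct the trapped surfaces, show that none exist further out, and finally discuss the
implications for the gauge theory.

\section{High energy scattering from trapped surfaces in a confining dual}

Penrose found a marginally trapped surface in the head-on collision of two shockwaves in flat space, lying in the
region where the metric is known exactly. In 2002, Eardley and Giddings \cite{eg} extended the construction to $b>0$,
where it becomes a free boundary problem. In pure AdS, this problem was solved in a high energy expansion by Gubser,
Pufu and Yarom \cite{gpy}, and numerically by Lin and Shuryak \cite{ls} and by Due\~nas-Vidal and
V\'azquez-Mozo.\cite{dv} Kiritsis and Taliotis \cite{kt} treated head-on collisions in confining backgrounds.
The same type of boundary condition occurs in shape optimization, where its regularity theory was studied by Maiale,
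Tortone and Velichkov.\cite{mtv} I will need only standard linear elliptic theory,\cite{gt} together with
barrier and sliding arguments of the kind familiar in free boundary problems.\cite{cs}

Before the collision the metric is
\be
ds^2=a^2(z)\left[-du\,dv+d\vec{x}^2+dz^2+\Phi_1\delta(u)du^2+\Phi_2\delta(v)dv^2\right]+ds_X^2(z)
\ee
Here $\vec{x}=(x,y)$, the UV is at $z=0$, the space ends at $z=z_0$, and $X$ is a compact space of volume $V(z)$.
Sources and surfaces are uniform on $X$. The background enters only through $w=a^3V$, and I assume that
\be
w(z)=z^{1-d}(z_0-z)^m\hat{w}(z);\;\;\;\; d>2;\;\;\;\; m=0,1,2,\ldots\label{weight}
\ee
with $\hat{w}$ any smooth positive function on $[0,z_0]$. The cut-off $AdS_5$ of Polchinski and Strassler,\cite{ps}
which is the model used by Kang and Nastase, has $w\propto z^{-3}$, so $d=4$ and $m=0$. Witten's model,\cite{witten}
written as the $AdS_7$ soliton, has $w\propto a^5(1-a^6(z_0)/a^6)^{1/2}$, so $d=6$ and $m=1$.

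The two particles have energies $E_i$, with $s=4E_1E_2$. They sit at $\vec{x}_{1,2}=(\mp b/2,0)$, at fixed depths
$0<z_i\leq z_0$, and I write $r_i=|\vec{x}-\vec{x}_i|$. The profiles obey the linear equation \cite{nastase5,gpy,kt}
\be
-wL\Phi_i=16\pi GE_i\,\delta^2(\vec{x}-\vec{x}_i)\delta(z-z_i);\;\;\;\;
L=\Delta+\frac{1}{w}\partial_z w\partial_z
\ee
They vanish at $z=0$ and satisfy the Neumann (or regularity) condition at $z_0$. Throughout, $\Delta$ is the
Laplacian in $\vec{x}$ and $\nabla$ is the flat gradient in $(\vec{x},z)$. The radial part of $-L$ has a discrete
positive spectrum, that of the squared spin 2 glueball masses. Let $M^2$ be its lowest eigenvalue and $f(z)>0$ the
eigenfunction, with $f(z_0)=1$. In cut-off $AdS_5$, $f\propto z^2J_2(Mz)$ and $Mz_0=j_{1,1}\simeq 3.83$.

It is convenient to regard $z_0-z$ as the length of a vector $\vec{\eta}\in{\bf R}^{m+1}$. For $m=0$ this is the
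usual doubling across the IR brane. Then $z=z_0$ is not a boundary, and $L$ is the flat Laplacian in $m+3$ dimensions
plus a first order term with coefficient at most $C/z$. The maximum principle and the Hopf lemma apply in their usual
form. All sets and functions below depend on $\vec{\eta}$ only through $z$, except for one local barrier.

A surface of Penrose type is given by a bounded domain $\Omega$, with $C^2$ boundary and closure in $z>0$, and two
functions $\psi_i$, positive in $\Omega$ and zero on $\partial\Omega$, with $\psi_i-\Phi_i$ regular. It is the union
of the two pieces $\{u=0,\,v=-\psi_1\}$ and $\{v=0,\,u=-\psi_2\}$.

The inner null expansion of each piece is zero. The outer null normal of the first piece, normalized to $\dot{u}=1$,
has transverse velocity $-\frac{1}{2}\nabla(\psi_1-\Phi_1)$ after crossing the shock. The area element is
$w\,d^2x\,dz$, so the outer expansion is $-\frac{1}{2}L(\psi_1-\Phi_1)$, and similarly for the second piece.

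At the junction, let $n$ be the outer normal of $\Omega$. Up to the factor $a$, the unit tangents pointing into the two
pieces are $e_1=-n-|\nabla\psi_1|\partial_v$ and $e_2=-n-|\nabla\psi_2|\partial_u$. The junction contributes a term
proportional to $-(e_1+e_2)\cdot\ell$ to the variation of the area along a vector $\ell$, and
$(e_1+e_2)^2=4-|\nabla\psi_1||\nabla\psi_2|$. When this is negative, $e_1+e_2$ is past timelike, and the contribution
is negative for every future null $\ell$. The surface is therefore {\em trapped} if
\be
L(\psi_i-\Phi_i)\geq 0\;\;{\rm in}\;\;\Omega;\;\;\;\;\;
|\nabla\psi_1||\nabla\psi_2|\geq 4\;\;{\rm on}\;\;\partial\Omega\label{trapped}
\ee
With equalities these are the equations of Eardley and Giddings. With strict inequalities I call the surface
{\em strictly trapped}. The corner of such a surface does not affect the focusing argument. A generator $\ell$ of the
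boundary of its future that started at the corner would need $\ell\cdot e_1\leq 0$ and $\ell\cdot e_2\leq 0$, which is
impossible for $e_1+e_2$ past timelike.

Define $\sqrt{s_0}=w(z_0/2)/(4\pi GM^2)$, which in cut-off $AdS_5$ is of order $N_c^2M$. The result of this paper is
the following.

{\bf There are positive constants $b_0,C_-,C_+$ such that, for $b\geq b_0$, a strictly trapped surface exists if}
\be
\frac{s}{s_0}\geq C_+(Mb)^{3-2/d}e^{Mb}\label{exist}
\ee
{\bf and no trapped or marginally trapped surface of Penrose type exists if}
\be
\frac{s}{s_0}\leq C_-(Mb)^{3-2/d}e^{Mb}\label{nonexist}
\ee
{\bf For large $s$, a strictly trapped surface also exists at every $b\leq b_0$.}

The constants depend on the shape of $w$ and on $z_1,z_2$, but not on $s$, $b$ or $G$. Taking logarithms, the largest
impact parameter and the cross section for forming such a surface are
\bea
Mb_{max}&=&\ln\frac{s}{s_0}-\left(3-\frac{2}{d}\right)\ln\ln\frac{s}{s_0}+{\cal O}(1)\label{bmax}\\
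\sigma_{trap}&=&\frac{\pi}{M^2}\left[\ln^2\frac{s}{s_0}-\left(6-\frac{4}{d}\right)\ln\frac{s}{s_0}\ln\ln\frac{s}{s_0}
+{\cal O}\left(\ln\frac{s}{s_0}\right)\right]\label{sigma}
\eea

For the proof, I choose units with $M=1$ and rescale $w$ and $G$ together so that $w(z_0/2)=1$. The letters $c,C$ denote
positive constants independent of $b$ and $\Omega$, and
\be
\gamma=2/d;\;\;\;\;0<\gamma<1
\ee
Since $wf'=\int_z^{z_0}wf$, the function $f$ is increasing. Near $z=0$ the normalizable solution has
$f\simeq f_0z^d$ and $f'\simeq df_0z^{d-1}$. Hence
\be
f\leq 1;\;\;\;\; cz^d\leq f\leq Cz^d;\;\;\;\; f'\geq cf^{1-\gamma/2}\;\;{\rm for}\;\;z\leq z_0/2\label{fprop}
\ee

The problem now reduces to one about Green's functions. If (\ref{trapped}) holds, then $\Omega$ contains both
sources, since otherwise the maximum principle would give $\psi_1\leq 0$ or $\psi_2\leq 0$. Let $g_i$ be the Dirichlet
Green's function of $-wL$ in $\Omega$, with its pole at the $i$-th source. The maximum principle gives
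$0\leq\psi_i\leq 16\pi GE_ig_i$, so the normal derivatives are ordered in the same way. Since
$(16\pi G)^2E_1E_2=4s/s_0$, a trapped surface requires
\be
\frac{s}{s_0}\,{\cal P}(\Omega)\geq 1;\;\;\;\;\;{\cal P}(\Omega)\equiv\min_{\partial\Omega}|\nabla g_1||\nabla g_2|
\label{reduced}
\ee
Conversely, suppose that (\ref{reduced}) holds strictly. Let $Lh=-1$ in $\Omega$, with $h=0$ on $\partial\Omega$. Then
$\psi_i=16\pi GE_ig_i-\epsilon h$ defines a strictly trapped surface for small $\epsilon>0$.

For $b\leq b_0$ we can use one fixed large domain. The Harnack inequality and the Hopf lemma then give
${\cal P}\geq c$, which proves the last part of the result. It remains to show that for large $b$
\be
c\,b^{\gamma-3}e^{-b}\leq\sup_{\Omega}{\cal P}(\Omega)\leq C\,b^{\gamma-3}e^{-b}\label{goal}
\ee

\section{The trapped surface as a long tube in the IR}

I will prove the first inequality in (\ref{goal}) by finding two subsolutions with a common zero set. They have the form
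\be
\Psi_i=k_i(\vec{x})\,W;\;\;\;\;\; W=P(\vec{x})f(z)-\beta(\vec{x})N(z)\label{ansatz}
\ee
and $\Omega$ will be the region $W>0$. Here $k_if$ is essentially the far field of the $i$-th shock. The factor $P$
closes the region in the $\vec{x}$ plane, and the term $\beta N$ closes it towards the UV. Throughout, $b$ is large.

1) {\em The region in the plane.} Let $\hat{r}_i$ be a fixed smooth nondecreasing function of $r_i$ that is constant
near $0$, equals $r_i$ for $r_i\geq 1$, and satisfies $\hat{r}_i\geq\max(r_i,1/2)$. Define
\be
\tau=\hat{r}_1+\hat{r}_2-b;\;\;\;\;\frac{1}{\rho}=\frac{1}{\hat{r}_1}+\frac{1}{\hat{r}_2};\;\;\;\;
\zeta=\delta\left(\frac{\rho}{b}\right)^{1/4}e^{\tau/2}\label{zeta}
\ee
where $\delta$ is a small constant fixed in step 2. Then $\tau\geq 0$, and $\rho$ lies between
$\frac{1}{2}\min\hat{r}_i\geq\frac{1}{4}$ and $\min\hat{r}_i$. We work in the region $\zeta<1$. There
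$\tau<2\ln(1/\delta)+\frac{1}{2}\ln(b/\rho)$, so for large $b$
\be
\hat{r}_i\leq b+\tau\leq 2b;\;\;\;\;\rho\leq b;\;\;\;\;1+\tau\leq Cb/\rho\label{range}
\ee

Outside the two disks $r_i<1$, the law of cosines gives
\be
2\nabla\hat{r}_i\cdot\nabla\tau=|\nabla\tau|^2=\frac{\tau}{\rho}\,\frac{2b+\tau}{b+\tau};\;\;\;\;\;
\Delta\tau=\frac{1}{\rho}\label{ellip}
\ee
Inside the disks $\rho\leq 1$ and every term in (\ref{ellip}) is bounded, so these relations hold everywhere up to
${\cal O}(1/\rho)$. Also, $\nabla\tau$ is bounded, while $\nabla\ln\rho$ and $\Delta\ln\rho$ are ${\cal O}(1/\rho)$. Thus
\be
\nabla\ln\zeta=\frac{1}{2}\nabla\tau+{\cal O}(1/\rho);\;\;\;\;\;\Delta\ln\zeta={\cal O}(1/\rho)\label{dzeta}
\ee
with constants independent of $\delta$.

2) {\em A subsolution in the plane.} With $\langle r\rangle=\sqrt{1+r^2}$, define
\be
q(r)=b^{-1/4}\left[\langle r\rangle^{-3/4}+\langle r-b\rangle^{-3/4}\right];\;\;\;\;
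k_i=\frac{1}{\sqrt{\hat{r}_i}}\exp\left(-\hat{r}_i-\int_0^{\hat{r}_i}q\right)
\ee
We have $|q'|\leq q\leq 2$ and $\int_0^{2b}q\leq C$. Write $q_i=q(\hat{r}_i)$. For $r_i\geq 1$,
\be
\frac{(\Delta-1)k_i}{k_i}=2q_i+q_i^2-q_i'+\frac{1}{4r_i^2}\geq q_i+\frac{1}{4r_i^2}\label{ksub}
\ee
If source $i$ is the nearer one, then $\langle\hat{r}_i\rangle\leq C\rho$. Otherwise
$\langle\hat{r}_i-b\rangle\leq C\rho$, by the triangle inequality. In both cases
\be
q_i\geq c\,b^{-1/4}\rho^{-3/4}=\frac{c}{\delta}\,e^{-\tau/2}\,\frac{\zeta}{\rho}\label{qlow}
\ee

Let ${\cal D}_i=\Delta+2\nabla\ln k_i\cdot\nabla$. From (\ref{ellip}) and (\ref{dzeta}),
\be
\frac{{\cal D}_i\zeta}{\zeta}=\frac{|\nabla\tau|^2}{4}-\left(1+q_i+\frac{1}{2\hat{r}_i}\right)\frac{|\nabla\tau|^2}{2}
+{\cal O}(1/\rho)
\ee
So there is a constant $\tau_0>0$, independent of $b$ and $\delta$, such that
\be
-\frac{{\cal D}_i\zeta}{\zeta}\geq\frac{\tau-\tau_0}{4\rho};\;\;\;\;\;
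|\nabla\ln\zeta|^2\geq\frac{\tau-\tau_0}{4\rho}\label{tau0}
\ee

Now take
\be
P=(1-\zeta)+(1-\zeta)^{2-\gamma}
\ee
As a function of $\zeta$, it has $1\leq -P'\leq 3$ and $P''\geq(1-\gamma)(1-\zeta)^{-\gamma}$. For $r_i\geq 1$,
(\ref{ksub}) gives
\be
\frac{(\Delta-1)(k_iP)}{k_i}\geq\frac{P}{4r_i^2}+T_i;\;\;\;\;\; T_i=q_iP+P'{\cal D}_i\zeta+P''|\nabla\zeta|^2
\ee
Where $\tau\geq\tau_0+4$, we use (\ref{tau0}) and $(1-\zeta)^{\gamma}+\zeta\geq 1$ to get
\be
T_i\geq\frac{\zeta}{\rho}\left[1+(1-\gamma)\zeta(1-\zeta)^{-\gamma}\right]\geq
(1-\gamma)\frac{\zeta}{\rho}(1-\zeta)^{-\gamma}
\ee
Where $\tau\leq\tau_0+4$, a small $\delta$ ensures $\zeta<1/2$, and so $P>1/2$. Then (\ref{qlow}) and (\ref{tau0}) give
$T_i\geq(c/\delta-3\tau_0/4)\zeta/\rho$. Fix $\delta$ so small that this is at least $2\zeta/\rho$, which exceeds
$(1-\zeta)^{-\gamma}\zeta/\rho$. We have shown that for $r_i\geq 1$
\be
(\Delta-1)(k_iP)\geq\frac{k_iP}{4r_i^2}+(1-\gamma)\,k_i\,\frac{\zeta}{\rho}(1-\zeta)^{-\gamma}\label{plane}
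\ee

3) {\em Closing the region towards the UV.} The last term of (\ref{plane}) will compensate for the term $\beta N$ in
(\ref{ansatz}). Define
\be
\beta_0=\frac{\zeta}{\rho}(1-\zeta+\nu)^{-\gamma};\;\;\;\;\;\nu=\frac{\sqrt{b}}{\rho}
\ee
By (\ref{range})--(\ref{dzeta}), $|\nabla\zeta|^2+|\Delta\zeta|$ is bounded both by $C$ and by
$C(1+\tau)/\rho\leq C\nu^2$. Therefore $|\nabla\zeta|$ and $|\Delta\zeta|$ are at most $C\nu$. The same is true of
$|\nabla\nu|$ and $|\Delta\nu|$. It follows that $\ln(1-\zeta+\nu)$ has bounded gradient and Laplacian, as do
$\ln\zeta$, $\ln\rho$ and $\ln k_i$. So there is a constant $\Lambda>0$ with
\be
|\nabla\beta_0|\leq C\beta_0;\;\;\;\;\;\Delta(k_i\beta_0)\leq\Lambda\,k_i\beta_0\label{beta}
\ee

From $Lf=-f$ we get
\be
Lf^{\gamma}=-\gamma f^{\gamma}-\omega;\;\;\;\;\;\omega=\gamma(1-\gamma)f'^2f^{\gamma-2}\label{omega}
\ee
Because $\gamma=2/d$, the function $\omega$ has a finite limit $\omega_0>0$ at $z=0$. Take
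\be
N=1+\frac{2\Lambda}{\omega_0}f^{\gamma}
\ee
Then $LN+\Lambda N$ is bounded, and it tends to $-\Lambda$ as $z\rightarrow 0$. Hence $LN+\Lambda N\leq\kappa f$ on all of
$(0,z_0]$, for some constant $\kappa>0$. Setting $\beta=(1-\gamma)\beta_0/\kappa$ completes the definition of
(\ref{ansatz}). We find
\bea
L\Psi_i&=&f(\Delta-1)(k_iP)-N\Delta(k_i\beta)-k_i\beta LN\nonumber\\
&\geq&f\left[(\Delta-1)(k_iP)-(1-\gamma)k_i\beta_0\right]
\eea
Using (\ref{plane}) for $r_i\geq 1$, and the boundedness of the bracket for $r_i\leq 1$, this gives
\be
L\Psi_i\geq\frac{k_iPf}{4r_i^2}\;\;\;(r_i\geq 1);\;\;\;\;\;\;L\Psi_i\geq -Cf\;\;\;(r_i\leq 1)\label{sub}
\ee

Since $1/4\leq\rho\leq b$, we also have
\be
\sqrt{\rho}\,\beta\leq C\rho^{\gamma-1/2}b^{-\gamma/2}\leq C\max\left(b^{-\gamma/2},b^{-(1-\gamma)/2}\right)
\rightarrow 0\label{small}
\ee
On the segment joining $\vec{x}_1$ to $\vec{x}_2$, and in the disks $r_i\leq 3$, we have $P>1/2$. By (\ref{small}),
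$W>0$ there for all $z$ above any fixed positive value, once $b$ is large. So one component of $\{\zeta<1,\,W>0\}$
contains both sources, and this is our $\Omega$. In it $Pf\geq\beta N\geq\beta$, and at fixed $b$ the function $\beta$
is bounded away from zero. The closure of $\Omega$ is therefore a compact subset of $\{\zeta<1,\,z>0\}$, and $W=0$ on
all of $\partial\Omega$.

4) {\em The gradient on the boundary.} I claim that
\be
|\nabla W|\geq c\,\zeta\,b^{\gamma/2-1}\;\;\;{\rm on}\;\;\partial\Omega\label{gradW}
\ee
This also shows that $\partial\Omega$ is a regular $C^2$ level set. In the closure of $\Omega$ we have
$\beta N\leq Pf$ and $N'/N\leq\gamma f'/f$, so
\be
\partial_zW\geq(1-\gamma)Pf'\label{Wz}
\ee

Consider first a boundary point with $z\leq z_0/2$. There $f\geq\beta/P$, so (\ref{fprop}) and (\ref{Wz}) give
$\partial_zW\geq cP^{\gamma/2}\beta^{1-\gamma/2}$. If $1-\zeta\geq\nu$, then $\beta\geq c(\zeta/b)(1-\zeta)^{-\gamma}$.
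With $P\geq 1-\zeta$, this gives
\be
\partial_zW\geq c\,(\zeta/b)^{1-\gamma/2}(1-\zeta)^{-\gamma(1-\gamma)/2}\geq c\,\zeta\,b^{\gamma/2-1}
\ee
If instead $1-\zeta\leq\nu$, we use $P\geq\beta$ to get
\be
\partial_zW\geq c\beta\geq c\,\zeta\rho^{\gamma-1}b^{-\gamma/2}\geq c\,\zeta\,b^{\gamma/2-1}
\ee

At a boundary point with $z\geq z_0/2$, we have $P=\beta N/f\leq C\beta\rightarrow 0$. Hence $\zeta>1/2$, which by the
choice of $\delta$ means $\tau>\tau_0+4$. Then (\ref{tau0}), (\ref{beta}) and (\ref{small}) show that the gradient
along $\vec{x}$ is at least
\be
f|\nabla\zeta|-C\beta\geq c\rho^{-1/2}\geq c\,b^{-1/2}\geq c\,\zeta\,b^{\gamma/2-1}
\ee
This proves (\ref{gradW}).

Next, $\hat{r}_1\hat{r}_2=\rho(b+\tau)\leq 2\rho b$, so by (\ref{zeta})
\be
k_1k_2\geq c\,\frac{e^{-b-\tau}}{\sqrt{\rho b}}=c\,\delta^2\,\frac{e^{-b}}{b\,\zeta^2}
\ee
The dependence on position cancels against (\ref{gradW}), and on all of $\partial\Omega$
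\be
|\nabla\Psi_1||\nabla\Psi_2|=k_1k_2|\nabla W|^2\geq c\,b^{\gamma-3}e^{-b}\label{product}
\ee

5) {\em Comparison with the Green's functions.} By (\ref{sub}), $\Psi_i$ can fail to be a subsolution in the column
$r_i\leq 1$, which reaches $\partial\Omega$. We first confine the failure to a fixed interior set. Let
$0\leq\chi(r_i)\leq 1$ be a smooth cutoff, equal to $1$ for $r_i\leq 1$ and to $0$ for $r_i\geq 2$, and put
$\tilde{\Psi}_i=(1+K\chi f^{\gamma})\Psi_i$ with a constant $K>0$. Then
\bea
L\tilde{\Psi}_i&=&(1+K\chi f^{\gamma})L\Psi_i+Kf^{\gamma}\left(2\nabla\chi\cdot\nabla\Psi_i+\Psi_i\Delta\chi\right)
\nonumber\\
&&+K\chi\left(2\,\partial_zf^{\gamma}\,\partial_z\Psi_i+\Psi_iLf^{\gamma}\right)
\eea
In $\Omega\cap\{r_i\leq 2\}$, the factor $k_iP$ lies between two positive constants. There $\Psi_i$ and its gradient
along $\vec{x}$ are ${\cal O}(f)$, by (\ref{beta}) and $\beta N\leq Pf$. By (\ref{omega}), (\ref{Wz}) and
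$\Psi_i\leq k_iPf$, the last bracket is at least $k_iPf(\omega-\gamma f^{\gamma})$, which is at least $cf$ for small $z$.
So for small $z$
\bea
L\tilde{\Psi}_i&\geq&f\left[cK-C(1+Kf^{\gamma})\right]\;\;\;\;(r_i\leq 1)\nonumber\\
L\tilde{\Psi}_i&\geq&f\left[c-CKf^{\gamma}\right]\;\;\;\;(1\leq r_i\leq 2)
\eea
Choose first $K$ large and then $\hat{z}<\min(z_1,z_2)$ small, both independent of $b$, so that these are positive for
$z\leq\hat{z}$. Then $L\tilde{\Psi}_i\geq 0$ everywhere in $\Omega$ outside $Q_i=\{r_i\leq 2,\,z\geq\hat{z}\}$.

On $Q_i$ we have $\tilde{\Psi}_i\leq C$. For large $b$, $\Omega$ contains the cylinder $\{r_i<3,\,z>\hat{z}/2\}$. So $g_i$
is at least the Green's function of that cylinder, which is at least $c$ on $Q_i$. The maximum principle in
$\Omega\setminus Q_i$ now gives $g_i\geq c\tilde{\Psi}_i\geq c\Psi_i$. Both sides vanish on $\partial\Omega$, so
$|\nabla g_i|\geq c|\nabla\Psi_i|$ there. With (\ref{product}) we obtain ${\cal P}(\Omega)\geq c\,b^{\gamma-3}e^{-b}$,
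which proves the existence statement (\ref{exist}).

\section{No trapped surface at larger impact parameter}

Now let $\Omega$ be any admissible domain containing both sources, with no further assumption on its shape or topology.
I will find a boundary point where $|\nabla g_1||\nabla g_2|$ is small. The idea is that if $\Omega$ reaches far into
the UV, then $f$ is small on its boundary, while if it does not, the Dirichlet condition increases the mass gap.

1) {\em The far field.} Fix $0<z'<\min(z_1,z_2)$. The function $g_i$ is at most the Green's function of the whole space,
which is bounded away from its pole. So $g_i\leq C$ on the plane $z=z'$ and on the cylinder $r_i=1$. For $z<z'$, we
compare with $\int_0^z dz/w\leq Cf$, which is annihilated by $L$, and get $g_i\leq Cf$. Thus $g_i\leq Cf$ on all of
$r_i=1$. Since $L[fK_0(r_i)]=0$, the maximum principle gives
\be
g_i\leq Cf\,K_0(r_i)\leq Cf\,\frac{e^{-r_i}}{\sqrt{r_i}}\;\;\;\;(r_i\geq 1)\label{far}
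\ee

2) {\em A touching point.} Raise the parabolic cylinder $z=t(1-16x^2/b^2)$ from $t=0$ until it first touches the
closure of $\Omega$, at a point $Y_*=(x_*,y_*,z_*)$. From now on $t$ denotes this value. Since $\Omega$ is open and
connects the two sources, it crosses $x=0$ at some $z<z_0$. Therefore
\be
0<z_*\leq t<z_0;\;\;\;\;|x_*|<b/4;\;\;\;\;z\geq 3t/4\;\;{\rm in}\;\;\Omega\cap\{|x|\leq b/8\}
\ee
Exchanging the two particles if necessary, we can assume that $x_*\geq 0$.

3) {\em The increase of the mass gap.} Let $\epsilon=\frac{1}{2}f(3t/4)$ and $\lambda=\sqrt{1+\epsilon}$, so that
$\lambda-1\geq ct^d$. In $\Omega\cap\{|x|\leq b/8\}$ we have $f-\epsilon\geq f/2$, and
\be
L\left[(f-\epsilon)e^{\pm\lambda x}\right]=\epsilon(f-1-\epsilon)e^{\pm\lambda x}\leq 0
\ee
Using (\ref{far}) on the two faces $x=\mp b/8$, the maximum principle gives in this slab
\be
g_1\leq\frac{C}{\sqrt{b}}(f-\epsilon)\left[e^{-3b/8-\lambda(x+b/8)}+e^{-5b/8+\lambda(x-b/8)}\right]
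\ee
At $x=-b/16$ the first exponential is the larger one, and it equals $e^{-7b/16}e^{-(\lambda-1)b/16}$. For $x\geq -b/16$
we have $Lg_1=0$, so we can compare with the solution $fe^{-x}$. Together with (\ref{far}) for $g_2$, this gives
\be
g_1\leq\frac{Cf}{\sqrt{b}}\,e^{-b/2-x}\,e^{-cbt^d};\;\;\;\;g_2\leq\frac{Cf}{\sqrt{b}}\,e^{-b/2+x}\label{decay}
\ee
for $-b/16\leq x\leq 3b/8$.

4) {\em The gradient at the touching point.} The parabola has curvature at most $32z_0/b^2$. So for large $b$ there is a
ball of radius $l=z_*/4$ in the $(\vec{x},\vec{\eta})$ space that lies outside $\Omega$ and touches it at $Y_*$. To see
this, replace $z$ by the linear function $z_0-\vec{\eta}\cdot\vec{\eta}_*/|\vec{\eta}_*|$, which is at least $z$ and
agrees with it at $Y_*$, and take the ball tangent to the resulting parabolic cylinder.

Let $\varrho$ be the distance from the center of the ball. In the shell $l\leq\varrho\leq 2l$ we have
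$z_*/4\leq z\leq 7z_*/4$, so the first order term of $L$ has coefficient at most $C/l$. Hence $1-(l/\varrho)^p$ is a
supersolution in the shell for a sufficiently large fixed $p$. Let $S_i$ be the supremum of $g_i$ on the part of the
shell inside $\Omega$. On that part the maximum principle gives
\be
g_i\leq S_i\,\frac{1-(l/\varrho)^p}{1-2^{-p}}\;\;\Rightarrow\;\;|\nabla g_i(Y_*)|\leq\frac{CS_i}{z_*}
\ee
In the shell, $f\leq Cz_*^d$ and $|x-x_*|\leq z_0$. So (\ref{decay}) and $z_*\leq t$ give
\be
{\cal P}(\Omega)\leq C\,\frac{e^{-b}}{b}\,t^{2d-2}e^{-cbt^d}\leq C\,\frac{e^{-b}}{b}\,b^{-(2d-2)/d}
=C\,b^{\gamma-3}e^{-b}
\ee
where we maximized over $t$. This is the second inequality in (\ref{goal}). It proves the nonexistence statement
(\ref{nonexist}) and completes the proof of the result.

\section{Difference from earlier estimates and implications}

For cut-off $AdS_5$, (\ref{sigma}) becomes
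\be
\sigma_{trap}=\frac{\pi}{M^2}\left[\ln^2\frac{s}{s_0}-5\ln\frac{s}{s_0}\ln\ln\frac{s}{s_0}
+{\cal O}\left(\ln\frac{s}{s_0}\right)\right]\label{ads5}
\ee
For Witten's model the $5$ is replaced by $16/3$. The two explicit terms do not depend on the depths of the colliding
particles. Within the class (\ref{weight}), they depend on the IR of the metric only through $M$.

The static estimate \cite{giddings,dgs} has coefficients $1/4$ and $-1$ in place of $1$ and $-5$. It takes $b_{max}$ to be
the distance at which the field of one source, $\sqrt{s}\,e^{-Mr}$, is of order one. But the junction condition in
(\ref{trapped}) involves only the boost invariant product of the two fields. Up to powers of $b$, this product is
$s\,e^{-Mb}$ all along the segment between the particles. A very strong field from the nearer particle therefore
makes up for a very weak field from the farther one.

The shockwave estimate \cite{kn,kn2} has leading coefficient $1/2$. There the $\psi_i$ are approximated by displaced
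head-on profiles. The angle between their gradients gives a factor $1-b^2/(2r^2)$, which limits $b$ to
$\sqrt{2}$ times the head-on radius. The actual $\psi_1$ and $\psi_2$ vanish on the same boundary, so their gradients
are parallel there and this factor is absent. The surface of section 3 is a tube of length $b$ and width of order
$\sqrt{b/M}$, whose middle reaches $z\sim z_0(Mb)^{-1/d}$.

We can also compare with the eikonal phase, which at large $b$ is proportional to $s\,e^{-Mb}/\sqrt{Mb}$.\cite{bst} It is of
order one at $Mb_{eik}=\ln s-\frac{1}{2}\ln\ln s+{\cal O}(1)$. At fixed $G$, in cut-off $AdS_5$,
\be
M(b_{eik}-b_{max})=2\ln\ln s+{\cal O}(1)
\ee
So the fraction of the eikonal disk in which no trapped surface of Penrose type forms goes to zero, as
$4\ln\ln s/\ln s$.

To translate these results into statements about the gauge theory, we need the assumptions that are also made in the
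earlier work.

\begin{itemize}
\item A trapped surface is taken to signal a black hole. The usual argument uses cosmic censorship and the null energy
condition. The energy condition holds in Witten's model, but a negative tension IR brane violates it, so in cut-off
$AdS_5$ the step is part of the model.
\item The dual is treated in classical gravity. I have not analyzed $\alpha'$ or loop corrections, so I make no claim
about finite $N_c$ or finite coupling.
\item The depths $z_i$ are held fixed, and light pions are not included. I have not carried out the integration over
hadron wavefunctions,\cite{ps} which Kang and Nastase absorb into an overall constant.
\end{itemize}

With these assumptions, (\ref{sigma}) is a lower bound on the cross section for producing the black hole dual to the
fireball, and hence on the inelastic cross section. The result is asymptotic, and it does not address the power law
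regimes proposed at lower energies.\cite{review} The surfaces I constructed are strictly trapped, which is what the
focusing argument needs. I have not shown that an exactly marginal surface accompanies them.

Finally, section 4 excludes only surfaces of Penrose type, so one can ask whether a later slice could increase the
leading coefficient. Martin's argument for the inelastic Froissart bound \cite{martin} gives a conditional answer. If
all collisions with $b<\alpha\ln s$ are inelastic, the absorptive part $A(s,t)$ at $t>0$ grows at least as
$s^{1+\alpha\sqrt{t}}$, up to logarithms. If $\int ds\,s^{-3}A(s,t)$ converges for all $t<t_0$, it follows that
$\alpha\leq 1/\sqrt{t_0}$. Suppose that this convergence holds up to the spin 2 glueball pole, $t_0=M^2$. Then
$\alpha=1/M$ is the largest value allowed, and (\ref{bmax}) attains it. In that case dual black hole production
saturates the inelastic bound $\sigma_{inel}\leq(\pi/t_0)\ln^2 s$, including its coefficient.

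\end{document}
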